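# Unique fibering beyond the Johnson kernel, and the growth of the number of fiberings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter proved that a nontrivial surface bundle over a surface with monodromy in the Johnson kernel fibers in only one way. We show that the Johnson kernel can be replaced by the whole Torelli group exactly when the fiber genus is at most 3. In every genus we extend the theorem to Torelli bundles whose Johnson image is spanned by isotropic trivectors, and to a large class of non-Torelli bundles. We also show that the maximal number of fiberings grows exponentially in the Euler characteristic. The previous upper bound was super-exponential.

## 1. Introduction

A *fibering* of a closed orientable smooth 4-manifold $E$ is a smooth bundle $p:E\to B$ whose base and fiber are closed connected orientable surfaces of genus at least 2. As in [S1], two fiberings are identified if they have the same fiber subgroup $N_p=\ker(\pi_1E\to\pi_1B)$. Let $\operatorname{Fib}(E)$ be the number of fiberings.

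Throughout, $p$ has fiber $F$ of genus $g$, base of genus $h$, and monodromy $\rho:\pi_1B\to\operatorname{Mod}_g$. A second, distinct fibering is written $q:E\to C$, with $C$ of genus $h'$. Cohomology is rational.

Put $H=H^1(F)$, with cup product form $\omega$, and identify $H$ with $H^*$ using $\omega$. Let $\mathcal I_g$ be the Torelli group and $\tau:\mathcal I_g\to\Lambda^3H/H$ the Johnson homomorphism. Its kernel is the Johnson kernel $\mathcal K_g$, which is generated by separating twists [J2].

### Previous results

* Salter's main theorem in [S1] says that $\operatorname{Fib}(E)=1$ if $\rho$ is nontrivial with image in $\mathcal K_g$. He also proved uniqueness when $H$ has no nonzero $\rho$-invariant vector.
* In [S2] he constructed Torelli bundles with several fiberings. For $\mathcal F(d)=\max\{\operatorname{Fib}(E):\chi(E)\le 4d\}$ he obtained
$$2^{(d+2)/6}\le \mathcal F(d)\le\sigma_0(d)\,(d+1)^{2d+6}.$$
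Here $\sigma_0$ counts divisors, and the lower bound comes from examples with $d\equiv4 \pmod 6$. The upper bound rests on F. E. A. Johnson's finiteness theorem [FJ].
* Chen [C] computed $\operatorname{Fib}$ for the Atiyah–Kodaira manifold, for regular finite covers of products, and for one of Salter's examples.

I know of no later improvement of the uniqueness theorem or of either bound.

### New results

An *isotropic trivector* is an element $s_1\wedge s_2\wedge s_3$ with all $\omega(s_i,s_j)=0$, or its image in $\Lambda^3H/H$.

**Theorem A.** *Suppose that $\rho$ is nontrivial with image in $\mathcal I_g$, and that $E$ has a second fibering $q$. Then:*

1. *$h'\le g-2$.*
2. *The subspace of $\Lambda^3H/H$ spanned by $\tau(\rho(\pi_1B))$ is not spanned by isotropic trivectors. In particular it is nonzero.*

*For every $g\ge4$ there is an example with equality in (1).*

So Salter's theorem holds with $\mathcal I_g$ in place of $\mathcal K_g$ if and only if $g\le3$. His theorem itself is the last sentence of (2). Isotropic trivectors span $\Lambda^3H/H$, so (2) applies to Johnson images of every rank.

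Next we leave the Torelli group. Let $\mathbf k\in H^1(\operatorname{Mod}_g;\Lambda^3H^*)$ be the rational form of Morita's extension of $\tau$ [M], defined in §4. Let $V\subset H$ be the space of $\rho$-invariant vectors.

**Theorem B.** *Suppose that*

* *(a) $\rho^*\mathbf k(x,y,\cdot)=0$ in $H^1(B;H^*)$ for all $x,y\in V$, and*
* *(b) $\dim(V\cap V^\perp)\le 3$.*

*If $\rho$ has infinite image, then $\operatorname{Fib}(E)=1$. If it has finite image, then $\operatorname{Fib}(E)\le2$.*

Condition (b) holds whenever $\pi_1B$ acts semisimply on $H$, since then $V\cap V^\perp=0$. It also holds whenever $g\le3$.

Condition (a) holds if $V=0$. By Lemma 4.1 it also holds if $\rho$ has image in $\mathcal K_g\mathcal H_g$, where $\mathcal H_g$ is the hyperelliptic mapping class group. Thus Theorem B contains both uniqueness theorems of [S1]. Whereas $\mathcal K_g$ acts trivially on homology, $\mathcal K_g\mathcal H_g$ maps onto a finite-index subgroup of $\operatorname{Sp}_{2g}(\mathbb Z)$ [A]. For $g\geq 4$, no further Torelli element can be added to this group (Remark 7.1).

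**Theorem C.** *Let $g(p)$ denote the fiber genus of $p$. For every $E$,*
$$\sum_{\text{fiberings }p}4^{-g(p)}\le\frac53 .$$
*For every $d\ge1$,*
$$2^{\lfloor (d+1)/2\rfloor}\le\mathcal F(d)<7\cdot4^d .$$

I do not know whether (b) can be removed from Theorem B, nor the exact growth rate of $\mathcal F$.

The new ingredient in Theorems A and B is a Seiberg–Witten comparison of the canonical classes of the two fiberings, in both orientations of $E$. Symplectic forms in both orientations were used for other purposes by Kotschick [Ko] and LeBrun [L]. Theorem C is elementary.

We do not use Salter's theorem. Its proof relies on a multisection theorem cited from a lecture of Hamenstädt. Also, Proposition 6.4(3) of the arXiv version treats averaging over the sheets of a multisection as multiplicative, which it is not in general. Our argument avoids both steps.

## 2. Preliminaries

"Surface group" means the fundamental group of a closed orientable surface of genus at least 2. A nontrivial finitely generated normal subgroup of a surface group has finite index. The following consequence is used in [FJ] and [S1].

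**Lemma 2.1.** *If $N\ne N'$ are finitely generated normal subgroups of $G$ whose quotients are surface groups, then $NN'$ has finite index in $G$.*

*Proof.* We may assume $N'\not\subset N$. Then $NN'/N$ is a nontrivial finitely generated normal subgroup of $G/N$. ∎

**Lemma 2.2** (compare [C]). *If $\rho$ has finite image, then $\operatorname{Fib}(E)\le2$.*

*Proof.* The centralizer $Z$ of $N_p$ is normal in $\pi_1E$. It is isomorphic to $\ker\rho$, so it is nontrivial and finitely generated. If $q\neq p$, then $q_*N_p$ has finite index in $\pi_1C$ and hence has trivial centralizer. So $Z\subset N_q$, necessarily with finite index. If $q'$ were a third fibering, then $q'_*N_q$ would be finite, contradicting Lemma 2.1. ∎

Orient $E$ and $B$, and orient $F$ compatibly. Let $e$ be the Euler class of the vertical tangent bundle. Let $\eta_p$ be the pullback of the orientation class of $B$; it is Poincaré dual to $F$. Put
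$$\alpha_p=-e,\qquad \beta_p=(2h-2)\eta_p .$$
A dot denotes the cup product evaluated on the fundamental class. With $\chi=\chi(E)$,
$$\beta_p^2=0,\qquad \alpha_p\cdot\beta_p=\chi=(2g-2)(2h-2),\qquad \alpha_p^2=3\operatorname{sign}(E).$$
The last equality is the signature theorem.

Define $\eta_q,\alpha_q,\beta_q$ in the same way. Orient $C$ so that
$$\delta:=\eta_p\cdot\eta_q=\deg(q|_F)\ge0 .$$

A map $S\to S'$ of nonzero degree between closed oriented surfaces is homotopic to a pinch followed by a branched covering [E]. In genus at least 2 this gives *Kneser's inequality*
$$|\deg|\cdot|\chi(S')|\le|\chi(S)|,$$
with equality only if the map is homotopic to a covering.

**Lemma 2.3.** *If $\rho$ has infinite image, then $\delta(h'-1)<g-1$.*

*Proof.* Otherwise $q|_F$ is homotopic to a covering, so $N_p\cap N_q=1$. Then $N_q$ centralizes $N_p$. So $\ker\rho$ contains $p_*N_q$, which has finite index by Lemma 2.1. ∎

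## 3. Comparing canonical classes

Let $X$ be a closed symplectic 4-manifold with $b^+>1$ and canonical class $K$. We use the following published results.

* **(SW1)** [T1] The classes $\pm K$ are Seiberg–Witten basic classes. The set of basic classes depends only on the oriented smooth manifold.
* **(SW2)** [T2] The class $K$ is Poincaré dual to an embedded symplectic surface, possibly empty or disconnected.
* **(SW3)** [T2] Let $L$ be a basic class and $J$ any compatible almost complex structure. Then $(K+L)/2$ is Poincaré dual to a possibly empty sum of closed $J$-holomorphic curves with positive integer multiplicities.
* **(SW4)** [KrM, MST] Let $L$ be a basic class. Let $S$ be a connected embedded oriented surface of positive genus, rationally nontrivial in homology, with $S^2\ge0$. Then $|L\cdot S|+S^2\le2g(S)-2$.

We record a standard consequence.

**Lemma 3.1.** *If $X$ is aspherical, then $|K\cdot L|\le K^2$ for every basic class $L$.*

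*Proof.* Let $S_i$ be the components of the surface in (SW2). They are rationally nontrivial in homology, so none is a sphere. They are disjoint, so $K\cdot S_i=S_i^2$. The adjunction formula then gives $S_i^2=g(S_i)-1\ge0$. By (SW4), $|L\cdot S_i|\le S_i^2$. Sum over $i$. ∎

Thurston's construction [Th] gives a symplectic form on $E$ that induces the given orientation and is positive on the fibers of $p$. The tangent bundle splits symplectically into the vertical bundle and a copy of $p^*TB$. So the canonical class is
$$K_p=\alpha_p+\beta_p .$$
Now reverse the orientation of $B$ and keep that of $F$. This gives a symplectic form on the oppositely oriented manifold $\overline E$, with canonical class
$$\overline K_p=\alpha_p-\beta_p .$$
The same applies to $q$.

If $\delta>0$, then $(p,q)^*$ embeds $H^2(B\times C)$ in $H^2(E)$ and multiplies the intersection form by $\delta$. Hence $b^\pm(E)>1$, and the results above apply to both $E$ and $\overline E$. All products below are computed in the orientation of $E$.

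**Proposition 3.2.** *If $\delta>0$ and $\eta_q\in\operatorname{span}(\alpha_p,\eta_p)$, then $\rho$ has finite image.*

*Proof.* Put $b=\beta_p\cdot\beta_q>0$ and $t=\beta_p\cdot\alpha_q$. Since $\beta_q$ is not a multiple of $\beta_p$, we can write
$$\alpha_p=\lambda\beta_q+\mu\beta_p .$$
Pairing with $\beta_p$ gives $\lambda=\chi/b>0$. Direct computation gives
$$K_p^2=2(1+\mu)\chi,\qquad -\overline K_p^{\,2}=2(1-\mu)\chi .$$
Apply Lemma 3.1 to $K_p,K_q$ on $E$, and to $\overline K_p,\overline K_q$ on $\overline E$. We get
$$|\lambda\chi+(1+\mu)(b+t)|\le2(1+\mu)\chi,$$
$$|\lambda\chi+(1-\mu)(b-t)|\le2(1-\mu)\chi .$$
Since $\lambda\chi>0$, these force $|\mu|<1$. Drop the absolute values, divide by $1+\mu$ and $1-\mu$ respectively, and add. The unknown $t$ cancels, leaving
$$\frac{\lambda}{1-\mu^2}+\frac1\lambda\le2 .$$
Hence $\lambda=1$, which says that $g-1=\delta(h'-1)$. Apply Lemma 2.3. ∎

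## 4. The Johnson–Morita class

This section follows the formalism of Kawazumi and Morita [KaM]; see also [S3].

Let $\pi:X\to Y$ be an oriented genus-$g$ surface bundle, and let $\mathcal L$ be a rational local system on $Y$. Fiber integration satisfies $\pi_!(e\,\pi^*c)=(2-2g)c$. So $\pi^*$ is injective, and the Serre spectral sequence gives an exact sequence
$$0\to H^1(Y;\mathcal L)\to H^1(X;\mathcal L)\to(H\otimes\mathcal L)^{\pi_1Y}\to0 .$$
Every invariant element therefore has a unique extension $c$ with $\pi_!(ec)=0$. This extension is natural in the bundle and in $\mathcal L$.

For invariant $x\in H$, call the extension $\tilde x\in H^1(X)$. For $\mathrm{id}\in H\otimes H^*$, call it $m\in H^1(X;H^*)$. By naturality, $\tilde x=x(m)$. Define
$$\mathbf k=\pi_!(m\cup m\cup m).$$
By graded commutativity, $\mathbf k$ has coefficients in the alternating trilinear forms $\Lambda^3H^*$. The universal bundle gives a class in $H^1(\operatorname{Mod}_g;\Lambda^3H^*)$. For our bundle and $x,y\in V$,
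$$\rho^*\mathbf k(x,y,\cdot)=p_!(\tilde x\tilde y\,m).\tag{1}$$

On $\mathcal I_g$, the class $\mathbf k$ is a $\operatorname{Mod}_g$-equivariant homomorphism. The value $\mathbf k(f)$ is the triple cup product $\tilde x\tilde y\tilde z$ on the mapping torus of $f$. By Johnson's mapping torus description of $\tau$ [J1], $\mathbf k(f)$ is a lift of $\tau(f)$, with a suitable sign convention for $\tau$.

A trivector is *primitive* if its contraction with $\omega$ is zero. Every element of $\Lambda^3H/H$ has a unique primitive lift. Isotropic trivectors are primitive.

**Lemma 4.1.** *The class $\mathbf k$ vanishes on $\mathcal K_g\mathcal H_g$. For $g\ge3$ and $f\in\mathcal I_g$, the trivector $\mathbf k(f)$ is primitive.*

*Proof.* A separating twist commutes with some hyperelliptic involution, and that involution acts by $-1$ on $\Lambda^3H^*$. By equivariance, $\mathbf k$ vanishes on the twist. So it vanishes on $\mathcal K_g$.

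The restriction of $\mathbf k$ to $\mathcal K_g\mathcal H_g$ is therefore inflated from $\mathcal K_g\mathcal H_g/\mathcal K_g$. This quotient has a central element acting by $-1$, so its cohomology with coefficients in $\Lambda^3H^*$ vanishes.

For $g\geq3$, the map $\tau$ identifies $\mathcal I_g/\mathcal K_g$ with a lattice in $\Lambda^3H/H$ [J1, J2]. So the contraction of $\mathbf k$ defines an $\operatorname{Sp}_{2g}(\mathbb Z)$-equivariant linear map $\Lambda^3H/H\to H$. The source is irreducible and has larger dimension than the target. Hence the map is zero. ∎

**Lemma 4.2.** *If $c\in H^2(E)$ and $p_!(cm)=0$, then $c\in\operatorname{span}(\alpha_p,\eta_p)$.*

*Proof.* Since $p_!(em)=0$, we may subtract a multiple of $e$ and assume $c|_F=0$. Then $c$ has an image $\bar c$ in the term $E_\infty^{1,1}=H^1(B;H)$ of the Serre spectral sequence. By multiplicativity, $p_!(cm)$ is, up to sign, the image of $\bar c$ under $\omega:H\cong H^*$. Thus $\bar c=0$, and $c$ is pulled back from $B$. ∎

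## 5. Proofs of Theorems A and B

### 5.1. The subspace defined by a second fibering

As in [S1] and [C], we study cup products of classes pulled back from $C$.

By Lemma 2.1, $(q|_F)^*$ embeds $H^1(C)$ as a subspace $U\subset V$, of dimension $2h'\ge4$. Let $\omega'$ be the symplectic form on $U$ coming from $C$, so that $\omega|_U=\delta\omega'$. For $u\in U$, let $\hat u\in q^*H^1(C)$ be the class restricting to $u$. Then
$$\hat u\hat v=\omega'(u,v)\,\eta_q,\qquad \hat u\,\eta_q=0,\qquad \hat u=\tilde u+p^*P(u)$$
for a linear map $P:U\to H^1(B)$.

For $x,y,z\in V$, define elements of $H^1(B)$ by
$$\theta(x,y,z)=p_!(\tilde x\tilde y\tilde z),\qquad \xi(z)=p_!(\eta_q\tilde z).$$
Expanding $p_!(\hat u\hat v\tilde z)$ gives, for $u,v\in U$ and $z\in V$,
$$\omega'(u,v)\,\xi(z)=\theta(u,v,z)+\omega(v,z)P(u)-\omega(u,z)P(v).\tag{2}$$

A subscript $\gamma$ will denote evaluation on $\gamma\in H_1(B)$. We repeatedly use two consequences of $\dim U\geq4$:

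* a multiple of $\omega'$ that has rank at most 2 is zero;
* every hyperplane of $U$ contains vectors $u,v$ with $\omega'(u,v)=1$.

**Lemma 5.1.** *If $U\not\subset V^\perp$ and $p_!(\eta_qm)=0$, then $\rho$ has finite image.*

*Proof.* By Lemma 4.2, $\eta_q\in\operatorname{span}(\alpha_p,\eta_p)$. Suppose $\delta=0$. Then $\eta_q$ is a multiple of $\eta_p$, and it is nonzero because $\alpha_q\cdot\eta_q\neq0$. Hence $\eta_p\hat u=0$ for all $u\in U$. This gives $\omega(u,z)=\eta_p\cdot(\hat u\tilde z)=0$ for all $z\in V$, contrary to hypothesis. So $\delta>0$, and Proposition 3.2 applies. ∎

### 5.2. Proof of Theorem B

By Lemma 2.2, it suffices to show that a second fibering forces $\rho$ to have finite image.

By (b), $U\not\subset V^\perp$. Choose $z\in V$ such that $\ell=\omega(\cdot,z)|_U$ is nonzero. By (a) and (1), $\theta=0$. So (2) reads
$$\xi_\gamma(z)\,\omega'=P_\gamma\wedge\ell .$$
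The right side has rank at most 2, so both sides vanish. Hence $P$ vanishes on $\ker\ell$.

Choose $u,v\in\ker\ell$ with $\omega'(u,v)=1$. Then $\eta_q=\hat u\hat v=\tilde u\tilde v$. By (a) and (1), $p_!(\eta_qm)=0$. Lemma 5.1 finishes the proof. ∎

### 5.3. Proof of Theorem A(1)

Now $V=H$. The image of $\rho$ is infinite, because $\mathcal I_g$ is torsion-free.

Suppose $h'\ge g-1$. Then $\dim U>g$, so $U$ is not $\omega$-isotropic, and $\delta>0$. Lemma 2.3 forces
$$h'=g-1,\qquad g\ge3,\qquad\delta=1 .$$
Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$ whose first $h'$ pairs span $U$. Put $\phi=\tilde a_g\tilde b_g$. Then $\phi^2=0$ and $\phi\cdot\eta_p=1$.

**Step 1: $\alpha_p=\beta_q+2\phi+c\,\eta_p$ for some $c\in\mathbb Q$.**

By Lemma 4.1, $\sum_{i=1}^g\theta(a_i,b_i,z)=0$. Summing (2) over the pairs $(a_i,b_i)$ with $i\le h'$ gives
$$h'\xi(z)=-\theta(a_g,b_g,z)-P(z_U),$$
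where $z_U$ is the $\omega$-orthogonal projection of $z$ to $U$.

For $z\in U^\perp$ the right side vanishes, so $\xi(z)=0$. For $z\in U$, the relation $\hat z\eta_q=0$ gives $P(z)=-\xi(z)$. In both cases
$$(h'-1)\xi(z)+\theta(a_g,b_g,z)=0 .$$
This says $p_!((\beta_q+2\phi)m)=0$. Apply Lemma 4.2 and compare values on $F$.

**Step 2: $\phi\cdot\eta_q=0$ and $c=0$.**

For $X\in H^2(E)$ write $X(z)=p_!(X\tilde z)\in H^1(B)$. If $X|_F=0$, the Leray–Hirsch theorem gives
$$X\equiv\sum_i\big(p^*X(b_i)\,\tilde a_i-p^*X(a_i)\,\tilde b_i\big)\pmod{\eta_p}.$$
So for two classes $X,Y$ that vanish on $F$,
$$X\cdot Y=\sum_{i=1}^g\big(X(b_i)\cdot Y(a_i)-X(a_i)\cdot Y(b_i)\big).\tag{3}$$
For such an $X$ and $z\in U$, we also have $X(z)=p_!(X\hat z)$.

Put $y=\phi\cdot\eta_q$ and $r(u)=p_!(\hat u\phi)$. For $u,v\in U$, take $X=\hat u\tilde a_g$ and $Y=\hat v\tilde b_g$. Both vanish on $F$. Since $\xi$ vanishes on $U^\perp$, we have $X(z)=Y(z)=0$ for $z\in U$. Also
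$$X(a_g)=Y(b_g)=0,\qquad X(b_g)=r(u),\qquad Y(a_g)=-r(v).$$
Directly, $X\cdot Y=-\omega(u,v)y$. Comparing with (3) gives
$$r(u)\cdot r(v)=\omega(u,v)\,y .$$

Next take $Z=\phi-\eta_q$, which vanishes on $F$. We have $Z(z)=0$ on $U^\perp$ and $Z(u)=r(u)$ on $U$. So (3) gives $Z^2=-2h'y$. Directly, $Z^2=-2y$. Since $h'\geq2$, we get $y=0$.

A bundle with trivial action on the cohomology of the fiber has multiplicative signature [CHS], so $\operatorname{sign}(E)=0$. Thus $0=\alpha_p^2=2c(2g-2)$, and $c=0$.

**Step 3: two sections.**

Put $n=2h-2>0$, and define
$$D_-=\tfrac12(K_p-K_q),\qquad D_+=\tfrac12(\overline K_p+\overline K_q).$$
We know that $\alpha_p\cdot\beta_q=0$, that $\beta_p\cdot\beta_q=n(2g-4)$, and that $\alpha_q\cdot\beta_q=n(2g-2)$. Therefore
$$D_++D_-=\alpha_p-\beta_q=2\phi,\qquad D_\pm\cdot\beta_q=\pm n.\tag{4}$$

For each of the two Thurston forms of $p$, choose a compatible almost complex structure making $p$ holomorphic. To do so, preserve the vertical bundle and its symplectic complement, and on the complement lift a complex structure from the oriented base.

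By (SW1) and (SW3), $D_-$ is dual to a holomorphic cycle in $E$, and $D_+$ is dual to one in $\overline E$. Each component is either a fiber or has positive degree over the base. The fiber is dual to $\eta_p$ in $E$ and to $-\eta_p$ in $\overline E$.

If one of the cycles consisted only of fibers, we would have $D_\pm=\mp k\eta_p$ with $k\ge0$. This contradicts the sign in (4). So both cycles have positive degree over the base. By (4) these degrees add up to 2, so each is 1.

Each cycle therefore consists of a section $s_\pm$ and some fibers:
$$D_\pm=\nu_\pm\mp k_\pm\eta_p,\qquad k_\pm\ge0 .$$
Here $\nu_\pm$ is dual to the section and satisfies $p_!(\nu_\pm x)=s_\pm^*x$. This class is unchanged when the orientations of both $E$ and $B$ are reversed.

By (4), $|\nu_\pm\cdot\beta_q|=n+k_\pm(2h'-2)$. Kneser's inequality for $q\circ s_\pm:B\to C$ gives $|\nu_\pm\cdot\beta_q|\le n$. Hence $k_\pm=0$.

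**Step 4: the contradiction.**

We now have $\nu_++\nu_-=2\tilde a_g\tilde b_g$. Multiply by $\tilde a_g$ or $\tilde b_g$ and apply $p_!$. This gives
$$s_+^*\tilde a_g=-s_-^*\tilde a_g,\qquad s_+^*\tilde b_g=-s_-^*\tilde b_g .$$
So $\nu_+\cdot\phi=\nu_-\cdot\phi$. The sum of these two numbers is $2\phi^2=0$, so both vanish.

Hence $\alpha_p\cdot\nu_-=\beta_q\cdot\nu_-=-n$. The normal bundle of a section is the vertical bundle, so
$$D_-^2=-\alpha_p\cdot\nu_-=n,\qquad K_p\cdot D_-=-n+n=0 .$$
On the other hand, $D_-^2-K_p\cdot D_-=\frac14(K_q^2-K_p^2)=0$, since both squares equal $2\chi+3\operatorname{sign}(E)$. This contradicts $n>0$. ∎

The examples with $h'=g-2$ are constructed in §7.

### 5.4. Proof of Theorem A(2)

By part (1), $g\ge4$. Suppose that the Johnson image is spanned by isotropic trivectors.

By Lemma 4.1, $\theta_\gamma$ is the primitive lift of $(\tau\rho)_*\gamma$. Hence $H_1(B)$ is spanned by classes $\gamma$ for which $\theta_\gamma=s_1\wedge s_2\wedge s_3$ is isotropic, possibly zero. Fix such a $\gamma$. We claim that $\xi_\gamma=0$.

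Let $S=\operatorname{span}(s_1,s_2,s_3)$, so $S\subset S^\perp$. Each 2-form $\theta_\gamma(\cdot,\cdot,z)$ has rank at most 2. Moreover $\theta_\gamma$ vanishes when any of its arguments lies in $S^\perp$.

If $P_\gamma=0$, then (2) shows that $\xi_\gamma(z)\omega'$ has rank at most 2 for every $z$. So $\xi_\gamma=0$.

Suppose $P_\gamma\ne0$. For $z\in S^\perp$, equation (2) reads
$$\xi_\gamma(z)\,\omega'=P_\gamma\wedge\omega(\cdot,z)|_U,$$
so both sides vanish. Hence $\ker P_\gamma\subset(S^\perp)^\perp=S\subset S^\perp$. Choose $u,v\in\ker P_\gamma$ with $\omega'(u,v)=1$. For this pair the right side of (2) vanishes on $\gamma$ for every $z\in H$. So again $\xi_\gamma=0$.

By linearity $\xi=0$, that is, $p_!(\eta_qm)=0$. By Lemma 5.1, $\rho$ has finite image. This is impossible, because $\rho$ is nontrivial and $\mathcal I_g$ is torsion-free. ∎

## 6. The upper bound

The following statement is purely group-theoretic. Its proof is modeled on the probabilistic proof of Kraft's inequality for prefix codes.

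**Theorem 6.1.** *Let $G$ be a finitely generated group. Let $\mathcal N$ be the set of finitely generated normal subgroups $N$ for which $G/N$ is a surface group. Then*
$$\sum_{N\in\mathcal N}2^{-b_1(N)}\le\frac53 .$$

*Proof.* We build a random chain $G=G_0>G_1>\cdots$, each subgroup of index 2 in the previous one. Along with it we build direct summands $A_k\subset\operatorname{Hom}(G_k,\mathbb Z)$.

Start with $A_0=\operatorname{Hom}(G,\mathbb Z)$. If $A_k=0$, stop. Otherwise choose uniformly a nonzero element
$$u_k\in A_k/2A_k\subset\operatorname{Hom}(G_k,\mathbb Z/2).$$
Set $G_{k+1}=\ker u_k$. Let $A_{k+1}$ consist of the elements of $\operatorname{Hom}(G_{k+1},\mathbb Z)$ on which the nontrivial element of $G_k/G_{k+1}$ acts by $-1$.

Write $a_k=\operatorname{rank}A_k$. By transfer, $b_1(G_{k+1})=b_1(G_k)+a_{k+1}$. Hence
$$a_0+\dots+a_n=b_1(G_n).$$

Fix $N\in\mathcal N$, with $G/N$ of genus $h$. Suppose $N\subset G_k$. The elements of $A_k$ that vanish on $N$ form a direct summand $A_k^N$. It is the lattice obtained by the same construction from the chain of surface groups $G_i/N$. Since $b_1(G_k/N)=2+2^k(2h-2)$, its rank $c_k$ is given by
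$$c_0=2h\ge4,\qquad c_k=2^k(h-1)\ge2^k\quad(k\ge1).$$
In particular $c_0+\dots+c_n=b_1(G_n/N)$.

There are exactly $\prod_{k\le n}(2^{c_k}-1)$ sequences $(u_0,\dots,u_n)$ in which every $u_k$ comes from $A_k^N$. Each gives $N\subset G_{n+1}$. Since $b_1(G_n)\le b_1(N)+b_1(G_n/N)$, each has probability
$$\prod_{k\le n}(2^{a_k}-1)^{-1}\ge2^{-b_1(G_n)}\ge2^{-b_1(N)}\prod_{k\le n}2^{-c_k}.$$
Also
$$\sum_k2^{-c_k}\le\frac1{16}+\sum_{k\ge1}2^{-2^k}<\frac25 .$$
Therefore, for every $n$,
$$\Pr(N\subset G_{n+1})\ge2^{-b_1(N)}\prod_{k\le n}(1-2^{-c_k})\ge\tfrac35\,2^{-b_1(N)} .$$

Now take any finite subset of $\mathcal N$. By Lemma 2.1 we can choose $n$ with $2^{n+1}>[G:NN']$ for all distinct $N,N'$ in the subset. The events $N\subset G_{n+1}$ are then pairwise disjoint. Their probabilities sum to at most 1, which proves the theorem. ∎

Apply this to $G=\pi_1E$, where $b_1(N_p)=2g(p)$. This gives the first inequality of Theorem C.

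If $\chi(E)\le4d$, every fibering satisfies $(g-1)(h-1)\le d$, and so $g\le d+1$. Hence
$$\operatorname{Fib}(E)\le\tfrac53\,4^{d+1}<7\cdot4^d .$$

## 7. Examples

We use Salter's section sums [S2]. The improved lower bound comes from allowing an orientation-reversing involution, which can act freely in genus 2.

### Blocks

Let $f_j:B\to C$ be finitely many covering maps with pairwise disjoint graphs. Fix a metric on $B$. For small $\varepsilon$, the maps
$$\psi_j(x,w)=\big(\exp_x(-w),\,f_j(\exp_xw)\big),\qquad w\in T_xB,\quad |w|\le3\varepsilon,$$
parametrize disjoint tubular neighborhoods of the graphs. The *block* $X$ is $B\times C$ with the sets $\psi_j(\{|w|<\varepsilon\})$ removed.

Choose a smooth function $\zeta$ of $|w|$ that equals 0 on $[0,2\varepsilon]$ and 1 near $3\varepsilon$. Define $r_0:X\to B$ and $r_1:X\to C$ to be the two projections outside the tubular neighborhoods. Inside them, set
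$$r_0\psi_j(x,w)=\exp_x(-\zeta w),\qquad r_1\psi_j(x,w)=f_j(\exp_x(\zeta w)).$$

On each hypersurface $|w|=\text{const}$, these maps are a time map of the geodesic flow, followed by the bundle projection and, for $r_1$, by $f_j$. So $r_0$ and $r_1$ are submersions. Near the $j$-th boundary component they equal $x$ and $f_j(x)$. They are homotopic to the projections, so $(r_0,r_1)$ maps $\pi_1X$ onto $\pi_1B\times\pi_1C$.

Glue blocks with the same $B$ in a chain, matching boundary components by the identity in the coordinates $(x,w)$. The resulting closed manifold is orientable, because the blocks can be oriented one after another. Submersions on the blocks that agree near the seams combine to a submersion, which is a bundle by Ehresmann's theorem. Its fibers are orientable, and they are connected if the map is onto on $\pi_1$.

### The lower bound in Theorem C

Let $B=C$ have genus 2. Let $\sigma$ be the deck transformation of the orientation cover $B\to\#^3\mathbb{RP}^2$. It is a free involution, so the graphs of $\mathrm{id}$ and $\sigma$ are disjoint.

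For $1\le k\le n$, let $X_k$ be the block defined by the map $\sigma^{k-1}$ (if $k>1$) and the map $\sigma^k$ (if $k<n$). Glue $X_k$ to $X_{k+1}$ along the boundary components belonging to $\sigma^k$. Call the result $E_n$. We removed $2(n-1)$ graphs, each of Euler characteristic $-2$, so
$$\chi(E_n)=4n+4(n-1)=4(2n-1).$$

Given $(i_1,\dots,i_n)\in\{0,1\}^n$, put $c_1=0$ and $c_{k+1}=c_k+k(i_k+i_{k+1}) \bmod 2$. The maps $\sigma^{c_k}\circ r_{i_k}$ on the blocks $X_k$ agree near the seams. They define a fibering $E_n\to B$ with fiber genus $2n$.

Suppose two sequences differ in position $k$. A loop in $X_k$ that maps to $(1,\gamma)$, with $\gamma\ne1$, lies in exactly one of the two fiber subgroups. So $\operatorname{Fib}(E_n)\ge2^n$. Taking $n=\lfloor(d+1)/2\rfloor$ completes the proof of Theorem C. ∎

### Sharpness in Theorem A

Let $g\ge4$. Let $B$ have genus $g-2$, and choose a covering $f$ from $B$ to a surface of genus 2. Glue the block of $\mathrm{id}_B$ to the block of $f$. Listing the map on the first block and then the map on the second, define
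$$p=r_0\cup r_0,\qquad q=r_1\cup r_0,\qquad q'=(f\circ r_0)\cup r_1 .$$
These are three fiberings, and they are distinct by the same loop argument. By Lemma 2.2, $p$ has infinite monodromy.

The fiber of $p$ is the union of two one-holed surfaces, of genera $g-2$ and $2$. The monodromy preserves each half. The map $r_1$ of the corresponding block is an isomorphism on the first homology of that half. So the monodromy lies in $\mathcal I_g$. The base of $q$ has genus $g-2$, as required. ∎

**Remark 7.1.** Let $g\ge4$. Suppose $\Gamma\subset\operatorname{Mod}_g$ contains $\mathcal K_g\mathcal H_g$ and some element of $\mathcal I_g\setminus\mathcal K_g$. Then $\tau(\Gamma\cap\mathcal I_g)$ spans a nonzero subspace of $\Lambda^3H/H$ invariant under a finite-index subgroup of $\operatorname{Sp}_{2g}(\mathbb Z)$. By irreducibility it spans everything. So $\Gamma\cap\mathcal I_g$ has finite index in $\mathcal I_g$.

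Pull the last example back to a suitable finite cover of $B$. Its monodromy is then an infinite subgroup of $\Gamma\cap\mathcal I_g$, so condition (b) holds. The three fiberings lift, and they remain distinct by Lemma 2.1. Hence condition (a) of Theorem B cannot be replaced by the condition that $\rho$ has image in $\Gamma$.

## References

[A] N. A'Campo, *Tresses, monodromie et le groupe symplectique*, Comment. Math. Helv. 54 (1979), 318–327.

[C] L. Chen, *The number of fiberings of a surface bundle over a surface*, Algebr. Geom. Topol. 18 (2018), 2245–2263.

[CHS] S. S. Chern, F. Hirzebruch, J.-P. Serre, *On the index of a fibered manifold*, Proc. Amer. Math. Soc. 8 (1957), 587–596.

[E] A. Edmonds, *Deformation of maps to branched coverings in dimension two*, Ann. of Math. 110 (1979), 113–125.

[FJ] F. E. A. Johnson, *A rigidity theorem for group extensions*, Arch. Math. 73 (1999), 81–89.

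[J1] D. Johnson, *A survey of the Torelli group*, Contemp. Math. 20 (1983), 165–179.

[J2] D. Johnson, *The structure of the Torelli group II*, Topology 24 (1985), 113–126.

[KaM] N. Kawazumi, S. Morita, *The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes*, Math. Res. Lett. 3 (1996), 629–641.

[Ko] D. Kotschick, *Signatures, monopoles and mapping class groups*, Math. Res. Lett. 5 (1998), 227–234.

[KrM] P. Kronheimer, T. Mrowka, *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1 (1994), 797–808.

[L] C. LeBrun, *Diffeomorphisms, symplectic forms and Kodaira fibrations*, Geom. Topol. 4 (2000), 451–456.

[M] S. Morita, *The extension of Johnson's homomorphism from the Torelli group to the mapping class group*, Invent. Math. 111 (1993), 197–224.

[MST] J. Morgan, Z. Szabó, C. Taubes, *A product formula for the Seiberg–Witten invariants and the generalized Thom conjecture*, J. Differential Geom. 44 (1996), 706–788.

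[S1] N. Salter, *Cup products, the Johnson homomorphism and surface bundles over surfaces with multiple fiberings*, Algebr. Geom. Topol. 15 (2015), 3613–3652; arXiv:1404.0066.

[S2] N. Salter, *Surface bundles over surfaces with arbitrarily many fiberings*, Geom. Topol. 19 (2015), 2901–2923.

[S3] N. Salter, *Cup products in surface bundles, higher Johnson invariants, and MMM classes*, arXiv:1601.07836.

[T1] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994), 809–822.

[T2] C. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.

[Th] W. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.
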